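\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\KG}{KG}
\begin{document}
\title[Defective colouring of clique blowups]{Defective--chromatic separation beyond Kneser amplification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q_d(G)$ be the $d$-defective chromatic number of the $(d+1)$-clique
blowup of $G$. Norin and Steiner proved $\chi(G)\le 2q_d(G)$. Lecomte showed
that the factor two is optimal, by a construction that reaches
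$\chi(G)=2q_d(G)-6$ at best. We reach $2q_d(G)-3$ for all sufficiently large
defects and palettes. We also show that the factor two needs neither short
cycles nor the critical fibre size. For every $d\ge2$ it is approached by
graphs of arbitrarily large girth, and for large $d$ it survives when the
fibres are enlarged to size $21d/20$. The main step treats the additional
colours of a proper colouring as intersecting families. A local form of the
Borsuk--Ulam argument finds a part of the palette where they are scarce
enough for a weighted list-colouring obstruction to exist.
\end{abstract}

\subjclass[2020]{Primary 05C15; Secondary 05C76, 05E45}
\keywords{defective colouring, clique blowup, list colouring, girth, Borsuk--Ulam theorem}
\maketitle

\section{Introduction}\label{sec:introduction}

A colouring is $d$-defective if every colour class induces a subgraph of
maximum degree at most $d$. The least number of colours in such a colouring
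of $H$ is $\chi^d(H)$. In the clique blowup $G\boxtimes K_t$, every vertex of
$G$ becomes a $t$-clique, called its fibre, and the fibres of adjacent vertices
are completely joined. We study how far $\chi(G)$ can exceed
\[
q_d(G):=\chi^d(G\boxtimes K_{d+1}).
\]
Graphs are finite and simple, and $\omega$ and $\chi_f$ are the clique number
and the fractional chromatic number. We write $[n]=\{1,\ldots,n\}$ and
$A+j=A\cup\{j\}$.

Guo, Kang and Zwaneveld~\cite{guo} conjectured equality in the last step of
the elementary chain
\begin{equation}\label{eq:chain}
\omega(G)\le\chi_f(G)\le q_d(G)\le\chi(G).
\end{equation}
Norin and Steiner~\cite{norin} derived counterexamples from a construction of
Bohman and Holzman~\cite{bohman}. They also used Haxell's
theorem~\cite{haxell} to prove
\begin{equation}\label{eq:universal}
\chi(G)\le 2\chi^d(G\boxtimes K_t)\qquad(t\ge d\ge1).
\end{equation}

The closest earlier work is that of Lecomte~\cite{lecomte}, who showed that the
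factor two is optimal for $t=d+1$ and every $d\ge2$. For $q\ge2b_d$ and
$q\le m\le 2q-2b_d+2$, he constructs graphs with $\omega=\chi_f=q_d=q$ and
$\chi=m$. Here $b_d\ge4$ is the least palette size of a weighted list-colouring
obstruction. He proves $b_d=4$ for $d\equiv2\pmod3$, and
$b_d\le2d^3+2d^2+d+3$ in general. His method places copies of one obstruction
along a Kneser graph, and for $q\ge8$ it cannot go beyond $2q-6$.

That method regards an obstruction as defeated once a new colour is available
to it. We build obstructions that withstand a new colour, and choose them
according to how the new colours are distributed.

\begin{theorem}[Prescribed values up to $2q-3$]\label{thm:main}
Let $d\ge76$, and let $q\ge2100$ or $q\in\{4,5\}$. For every integer $m$ with
$q\le m\le2q-3$ there is a graph $G$ such that
\[
\omega(G)=\chi_f(G)=q_d(G)=q,\qquad\chi(G)=m.
\]
\end{theorem}

These graphs, like those of~\cite{lecomte,norin}, contain large cliques and
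many four-cycles. At the cost of one colour we can remove all short cycles,
and then every defect $d\ge2$ is allowed.

\begin{theorem}[Separation at large girth]\label{thm:girth}
For all $d\ge2$, $q\ge5$ and $g\ge3$, there is a graph $G$ of girth at least
$g$ with
\[
q_d(G)\le q,\qquad\chi(G)\ge2q-4.
\]
There is also one with $q_d(G)\le4$ and $\chi(G)\ge5$.
\end{theorem}

Finally, the factor two is not tied to fibres of size $d+1$. Put
\[
\rho(d,t)=\sup_{G\ne\varnothing}\frac{\chi(G)}{\chi^d(G\boxtimes K_t)},
\]
so that Lecomte's theorem gives $\rho(d,d+1)=2$ for $d\ge2$.

\begin{theorem}[Separation for larger fibres]\label{thm:fibres}
For all $t\ge d\ge1$ we have $\rho(d,t)\in\{1,2\}$. If $d<t\le21d/20$, then
$\rho(d,t)=2$.
\end{theorem}

We do not prove an upper bound matching Theorem~\ref{thm:main}.
Section~\ref{sec:obstructions} constructs three obstructions.
Section~\ref{sec:transfer} shows that one of them is always available, and
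deduces Theorems~\ref{thm:main} and~\ref{thm:girth}.
Section~\ref{sec:fibres} treats larger fibres, and Section~\ref{sec:gap}
states what is left open.

\section{Obstructions with additional colours}\label{sec:obstructions}

\subsection{Multiplicities and systems}

Put $D=d+1\ge3$. We use the fibre multiplicities of~\cite{lecomte}. A
\emph{weighted graph} on a palette $Q$ is a graph with nonnegative integers
$m_i(v)$, $i\in Q$, such that
\begin{equation}\label{eq:weights}
\sum_{i\in Q}m_i(v)=D,\qquad
m_i(v)>0\implies m_i(v)+\sum_{u\sim v}m_i(u)\le D.
\end{equation}
These are exactly the colour counts of the $d$-defective colourings of its
$D$-clique blowup. The \emph{support} of $v$ is $S(v)=\{i:m_i(v)>0\}$. The
\emph{slack} of $v$ in a colour $i\in S(v)$ is the difference between the two
sides of the inequality in~\eqref{eq:weights}.

A \emph{system} on $Q$ consists of a finite set $C$ of \emph{additional
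colours}, disjoint from $Q$, and a family $\mathcal F_c$ for each $c\in C$.
The members of $\mathcal F_c$ are pairwise intersecting nonempty subsets of $Q$
of size at most three. A family may be empty. We say that $c$ \emph{covers}
$A\subseteq Q$ if $A$ contains a member of $\mathcal F_c$. Thus no colour covers
two disjoint sets. A set covered by no additional colour is \emph{uncovered}.
The system gives each vertex of a weighted graph the list
\[
L(v)=S(v)\cup\{c\in C:c\text{ covers }S(v)\}.
\]
An \emph{obstruction} is a weighted graph with supports of size at most three
and no proper $L$-colouring. We fix a system for the rest of this section.

\subsection{Clauses, tracks and sources}

A \emph{literal} is a pair $(v,c)$; it is true in a colouring if $v$ has colour
$c$. A \emph{clause} is a weighted graph with supports of size at most three,
together with a set of literals of which at least one is true in every proper
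$L$-colouring. For example, a single vertex $v$ with the literals $(v,c)$,
$c\in L(v)$, is a clause. A clause with no literals is an obstruction.

The next operation adapts the gluing step of Haxell and
Wdowinski~\cite{hw}, which in turn unifies constructions of Szab\'o and
Tardos~\cite{szabo} and others.

\begin{lemma}[Joining]\label{lem:join}
Let $X_1$ and $X_2$ be sets of vertices in two disjoint clauses, with
$S(x_1)\cap S(x_2)=\{i\}$ for all $x_1\in X_1$ and $x_2\in X_2$. Suppose that each
vertex of either set has slack in $i$ at least the total multiplicity of $i$ on
the other set. Let $c\in Q\cup C$. Join $X_1$ completely to $X_2$, and keep all
literals of both clauses except the $(x,c)$ with $x\in X_1\cup X_2$. The result
is a clause.
\end{lemma}

\begin{proof}
Only the slacks in $i$ on $X_1\cup X_2$ change, and they remain nonnegative. If
every kept literal were false, both $X_1$ and $X_2$ would contain a vertex of
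colour $c$.
\end{proof}

To \emph{attach} a new vertex to a literal $(v,i)$ means to apply the lemma with
$c=i$ to $\{v\}$ and a one-vertex clause.

A \emph{track} is a connected graph $\Gamma$ on a subset of $Q$, of minimum
degree at least two and not a cycle, whose edges are uncovered pairs. An arc is
an oriented edge. The following fact is standard.

\begin{lemma}\label{lem:walk}
For any two arcs of a track, there are arbitrarily long non-backtracking walks
that begin with the first and end with the second.
\end{lemma}

\begin{proof}
The non-backtracking random walk on arcs is doubly stochastic, so reachability
is an equivalence relation and every arc lies on a closed walk. At a vertex of
degree at least three, all incoming and outgoing arcs are equivalent. If a class
contains both orientations of one edge at a vertex, it contains every arc at
that vertex. Since $\Gamma$ is connected, there is only one class.
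\end{proof}

Fix a track $\Gamma$. For $1\le a<D$, a \emph{terminal of weight $a$} on the arc
$(k,i)$ is a literal $(v,i)$ such that $S(v)=\{k,i\}$, $m_i(v)=a$, and $v$ has
slack $D-a$ in $i$. We denote it by $\langle a\rangle$. A single vertex supported
on an edge of $\Gamma$ is a clause with literals $\langle a\rangle$ and
$\langle D-a\rangle$. There are two basic operations.

\begin{itemize}[leftmargin=*]
\item \emph{Moving.} Let $l\ne k$ be a neighbour of $i$. To a terminal
$\langle a\rangle$ on $(k,i)$, attach a vertex with $m_i=D-a$ and $m_l=a$. This
replaces it by a terminal $\langle a\rangle$ on $(i,l)$. By
Lemma~\ref{lem:walk}, a terminal can be moved to any arc, at the end of an
arbitrarily long pendant path.
\item \emph{Cancelling.} Take a set of terminals in each of two disjoint
clauses. Suppose that the total weight of either set plus the largest weight in
the other is at most $D$. Move the two sets to two different arcs with the same
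head and join them. This merges the clauses and removes both sets.
\end{itemize}

Let $A\subseteq Q$ and $j\in Q\setminus A$. A \emph{unit of type $(A,j)$} is a
vertex $x$ with support $A+j$, $m_j(x)=1$ and slack $D-1$ in $j$, together with
the literals $(x,c)$ for $c\in L(x)\setminus A$. Call $(A,j)$ a \emph{source} of
$\Gamma$ if every terminal $\langle a\rangle$ with $a\ge2$ can be replaced, by
attaching vertices, with a terminal $\langle a-1\rangle$ and a unit of type
$(A,j)$. An \emph{apex} of $\Gamma$ is a vertex $p$ of an uncovered triple
$\{i,l,p\}$ that spans a triangle in $\Gamma$, where $i$ and $l$ have degree at
least three in $\Gamma$.

\begin{lemma}[Sources]\label{lem:sources}
The following pairs are sources of $\Gamma$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $(A,j)$, where $A$ is an edge of $\Gamma$, $j\notin A$, and each end of $A$
has a neighbour outside $A+j$.
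\item $(\{p\},j)$, where $p$ is an apex and $j$ lies outside its triple.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $A=\{i,l\}$, and let $k,k'\notin A+j$ be neighbours of $i$ and $l$,
respectively. Move the terminal to $(k,i)$ and attach a vertex $x$ with
\[
m_i(x)=D-a,\qquad m_l(x)=a-1,\qquad m_j(x)=1.
\]
To $(x,l)$ attach a vertex with $m_l=D-a+1$ and $m_{k'}=a-1$. This vertex
carries the new terminal, and $x$ is the unit.

(ii) By (i), $(\{i,l\},p)$ is a source. Its triple is uncovered, so a unit $x$ of
this type has the single literal $(x,p)$. Attach to it a vertex with $m_p=D-1$
and $m_j=1$.
\end{proof}

Suppose that $\Gamma$ has a source. Starting from
$\langle a\rangle,\langle D-a\rangle$, we obtain for $1\le a\le D/2$ a clause
consisting of
\begin{equation}\label{eq:pair}
\langle a\rangle,\ \langle a\rangle\ \text{ and }\ D-2a\text{ units}.
\end{equation}
For $a=\lfloor D/3\rfloor$, the terminals of two such clauses cancel. This
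leaves a clause consisting only of
\begin{equation}\label{eq:units}
n_0=2\bigl(D-2\lfloor D/3\rfloor\bigr)\le(2D+8)/3
\end{equation}
units. In both cases the type of each unit may be chosen freely among the
sources of $\Gamma$.

\subsection{Three obstructions}

The first obstruction avoids the additional colours. It uses a weighted form of
the cycles of length $1$ modulo $3$ without independent transversals, due to
Aharoni, Holzman, Howard and Spr\"ussel~\cite{aharoni}.

\begin{proposition}[An uncovered triangle]\label{prop:triangle}
Suppose that an uncovered triple spans a triangle in a track, and that its three
vertices have degree at least three there. Then for every $D\ge3$ and every $g$
there is an obstruction of girth at least $g$.
\end{proposition}

\begin{proof}
Let $p$ be a vertex of the triangle and $j$ a neighbour of $p$ outside it. Then
$(\{p\},j)$ is a source, and its units are terminals of weight one. Hence there
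are clauses on trees consisting of
$\langle D-2\rangle,\langle1\rangle,\langle1\rangle$, and of $D$ terminals
$\langle1\rangle$.

We claim that, in a clause of girth at least $g$, two terminals $u,u'$ of weight
one can be replaced by one terminal of weight one, keeping the girth at least
$g$. Fix an odd $k\ge g$. For $s\in[k]$, take a tree clause consisting of
terminals $x_s,y_s,z_s$ of weights $D-2,1,1$. Consider the cyclic sequence
\[
y_1,\,u',\,x_1,\quad y_2,\,z_1,\,x_2,\quad y_3,\,z_2,\,x_3,\quad\ldots,\quad
y_k,\,z_{k-1},\,x_k,\quad u,
\]
of even length $3k+1$. Move its terminals alternately to two arcs with head $p$,
using pendant paths of length at least $g$. Then join the vertices of consecutive
terminals.

Consecutive supports meet only in $p$, and any three consecutive weights sum to
at most $D$. Thus~\eqref{eq:weights} holds. Every new cycle is the added cycle or
contains one of the pendant paths, so the girth is at least $g$.

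Consecutive terminals cannot both be true. Suppose that $u$ or $u'$ is true and
$z_k$ is false. Whenever $s\ge2$ and $z_s$ is false, one of $x_s,y_s$ is true, so
$z_{s-1}$ is false. Hence every $z_s$ is false. Also $y_1$ is false, so $x_1$ is
true. Then $y_2$ is false and $x_2$ is true, and so on up to $x_k$. But $x_1$ and
$x_k$ exclude $u'$ and $u$, a contradiction. We may therefore replace $u,u'$ by
$z_k$, which proves the claim.

Applying the claim $D-1$ times gives a clause whose only literal is a terminal
$\langle1\rangle$. Cancel two copies of it. This creates no cycle and leaves no
literal.
\end{proof}

With $C=\varnothing$ and $\Gamma=K_4$, the proposition shows that Lecomte's
parameter $b_d$ equals four for every $d\ge2$. The next two obstructions
withstand an additional colour.

\begin{proposition}[Three sources]\label{prop:three}
Let $D\ge51$. Let $(A_1,j),(A_2,j),(A_3,j)$ be sources of one track, with
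$A_1,A_2,A_3$ pairwise disjoint. Suppose that no additional colour other than
$c$ covers any of the sets $A_s+j$. Then there is an obstruction.
\end{proposition}

\begin{proof}
Call $n$ \emph{attainable} if, for every choice of $n$ types among these three,
some clause consists of $n$ units of the chosen types. Then $n_0$ is attainable.
Put $h=\lfloor(D-1)/2\rfloor$. Since $D\ge51$,
\[
2n_0\le(4D+16)/3<3(D-2)/2\le3h.
\]

Let $n\le n_0$ be attainable and put $h'=\min(n,h)$. Take three clauses of $n$
units each, where the $s$th contains a set $X_s$ of $h'$ units of type $(A_s,j)$.
The other types are arbitrary. Join $X_1,X_2,X_3$ completely to one another.
Supports in different sets meet only in $j$, and $1+2h\le D$,
so~\eqref{eq:weights} holds.

The literals of a unit use only the colours $j$ and $c$. A triangle needs three
colours, so in each proper $L$-colouring some $X_s$ has no true literal. We may
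therefore discard the literals of all three sets, and $3(n-h')$ is attainable.
This number is zero if $n\le h$, and is less than $n$ otherwise, because $2n<3h$.
Repeating the step gives a clause without literals.
\end{proof}

\begin{proposition}[Two sources]\label{prop:two}
Let $D\ge77$. Let $(A,p)$ and $(A',p)$ be sources of a track $\Gamma$, with
$A\cap A'=\varnothing$. Suppose that $p$ is a vertex of $\Gamma$ with neighbours
$e\notin A$ and $e'\notin A'$, and that no additional colour other than $c$
covers $A+p$ or $A'+p$. Then there is an obstruction.
\end{proposition}

\begin{proof}
Given a unit $x$ of type $(A,p)$, attach to $(x,p)$ a vertex with $m_p=D-2$ and
$m_e=2$. This creates a terminal $\langle2\rangle$. The vertex $x$ now has slack
one in $p$, and no literal other than $(x,c)$; call it a \emph{stub}.
By~\eqref{eq:pair}, for $1\le a\le D/2$ there is a clause $R_a$ consisting of
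$\langle a\rangle,\langle a\rangle$, a further $D-2a$ terminals
$\langle2\rangle$, and $D-2a$ stubs.

Suppose that some clause consists of $n<D$ stubs. Given a unit $x'$ of type
$(A',p)$, join $x'$ to the stubs of a new copy of that clause, using
Lemma~\ref{lem:join} with the colour $c$. The stubs lose their literals. The
vertex $x'$ keeps only $(x',p)$ and has slack $D-1-n$ in $p$.

Do this to every unit of a clause consisting of $n'$ units of type $(A',p)$.
Lemma~\ref{lem:join} then lets us join these $n'$ vertices to any terminal on
$(e',p)$ of weight at most
\begin{equation}\label{eq:erase}
\min(D-1-n,\ D-n').
\end{equation}
So any terminal of at most this weight can be \emph{erased}, that is, removed
from its clause without adding a literal.

We first show that terminals of weight at most two can be erased. Put
$h=\lfloor D/2\rfloor-1$ and $k=\lceil D/4\rceil$. Then
\[
2h+2\le D,\qquad 2k+h\le D,\qquad D-2h\le3.
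\]
By cancelling against the two terminals $\langle h\rangle$ of $R_h$, we can
replace up to $k$ terminals $\langle2\rangle$ by at most three such terminals
and at most three stubs.

Now put $a=\lfloor D/3\rfloor-2$ and $u=D-2a\le(D+16)/3$. Since $u+3\le2k$, two
such replacements turn $R_a$ into a clause consisting of
$\langle a\rangle,\langle a\rangle$, at most three terminals $\langle2\rangle$,
and at most $u+6$ stubs. Since $3a+6\le D$, all terminals of two copies of this
clause cancel. The result consists of
\[
n\le2(u+6)\le(2D+68)/3\le D-3
\]
stubs. Taking $n'=n_0\le D-2$ in~\eqref{eq:erase} proves the assertion.

Suppose next that all terminals of weight at most $\beta$ can be erased, where
$2\le\beta<D/2$. Erasing every terminal of $R_\beta$ leaves a clause of
$D-2\beta$ stubs. Erasing the terminals in~\eqref{eq:pair}, with $a=\beta$,
leaves a clause of $D-2\beta$ units of type $(A',p)$. By~\eqref{eq:erase}, all
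terminals of weight at most $2\beta-1$ can now be erased. Since
$2\beta-1>\beta$, we can eventually erase both terminals of the clause
$\langle\lfloor D/2\rfloor\rangle,\langle\lceil D/2\rceil\rangle$.
\end{proof}

\section{From local obstructions to large chromatic number}\label{sec:transfer}

\subsection{The transfer}

As in~\cite{lecomte,norin}, a clique of anchors fixes the first $q$ colours. The
difference is that we include one obstruction for every system. The use of a
sparse hypergraph to remove short cycles is a standard device.

\begin{proposition}[Transfer]\label{prop:transfer}
Let $q\ge2$, and suppose that every system on $[q]$ with $r$ additional colours
has an obstruction.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For each $q\le m\le q+r+1$, there is a graph with $\omega=\chi_f=q_d=q$ and
$\chi=m$.
\item If the obstructions can be chosen with girth at least $g\ge3$, then some
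graph of girth at least $g$ has $q_d\le q$ and $\chi\ge q+r+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a set $C$ of $r$ additional colours, so that there are finitely many systems.
Let $H$ be the disjoint union of one obstruction for each system and $q$ isolated
anchors $v_1,\ldots,v_q$, where $m_i(v_i)=D$. Obtain $G$ from $H$ by joining every
two vertices with disjoint supports. This preserves~\eqref{eq:weights} and makes
the anchors a clique. By~\eqref{eq:chain}, every induced subgraph containing the
anchors has $\omega=\chi_f=q_d=q$.

Suppose that $G$ is properly coloured from $[q]\cup C$. We may assume that $v_i$
has colour $i$. A vertex of colour $i\in[q]$ is not adjacent to $v_i$, so its
support contains $i$. For $c\in C$, let $\mathcal F_c$ consist of the supports of
the vertices of colour $c$. These supports pairwise intersect. We have thus
defined a system for which the colouring is a proper $L$-colouring of all of $H$,
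a contradiction. Hence $\chi(G)>q+r$. Deleting the non-anchor vertices one at a
time proves (i).

For (ii), let $E'=E(G)\setminus E(H)$. By Erd\H{o}s and Hajnal~\cite{eh}, there is
a $2|E'|$-uniform hypergraph of girth at least $g$ and chromatic number greater
than $(q+r)^{|V(H)|}$. Take a copy $H_x$ of $H$ for each of its vertices $x$.
Split each hyperedge into disjoint pairs, one pair $(x,y)$ for each $uv\in E'$,
and join $u$ in $H_x$ to $v$ in $H_y$. The resulting graph $G'$
satisfies~\eqref{eq:weights}, so $q_d(G')\le q$.

Under a proper $(q+r)$-colouring of $G'$, all copies in some hyperedge would be
coloured identically. Their common colouring would be proper on $G$, which is
impossible.

Finally, consider a cycle of $G'$ not contained in one copy. Two successive added
edges on it meet a common copy, so they come from different hyperedges. The cycle
therefore gives a closed non-backtracking walk in the incidence graph of the
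hypergraph. It follows that it has at least $g$ added edges.
\end{proof}

\subsection{The complex of uncovered sets}

We now locate the configurations required in Section~\ref{sec:obstructions}. The
first assertion below is an application of Sarkaria's colouring/embedding
argument; see~\cite[Theorem 5.8.2]{matousek}. For the second, the argument only
just fails, and we examine the points at which it does.

\begin{proposition}\label{prop:topology}
Consider a system on a palette $Q$ of size $k$, with $r$ additional colours. If
$r=k-5$, then {\rm(a)} holds. If $r=k-4$, then {\rm(a)}, {\rm(b)} or {\rm(c)}
holds.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item The hypothesis of Proposition~\ref{prop:triangle} is satisfied.
\item Some track has three pairwise disjoint edges or three distinct apexes.
\item Some track is a $K_5$ with disjoint edges $A,A'$ and fifth vertex $p$, such
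that only one additional colour covers $A+p$ or $A'+p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $K$ be the simplicial complex of uncovered sets, realised in the standard
simplex of $\mathbb R^Q$. Given a continuous map $\psi:K\to\mathbb R^n$, extend it
continuously to the simplex. For $y\in\mathbb R_{\ge0}^Q$, put $|y|=\sum_iy_i$ and
\[
\varphi_c(y)=\sum_{F\in\mathcal F_c}\prod_{i\in F}y_i,\qquad
\widehat\psi(y)=\bigl(|y|,\ |y|\,\psi(y/|y|)\bigr),
\]
with $\widehat\psi(0)=0$. Write $x\in S^{k-1}$ as $x^+-x^-$, where $x^+$ and $x^-$
are nonnegative with disjoint supports, and define
\[
\Phi_c(x)=\varphi_c(x^+)-\varphi_c(x^-),\qquad
\Psi(x)=\widehat\psi(x^+)-\widehat\psi(x^-).
\]
Then $(\Phi,\Psi):S^{k-1}\to\mathbb R^{r+n+1}$ is continuous and odd. Since $c$
cannot cover both supports, $\Phi_c(x)$ is positive exactly when $c$ covers
$\supp x^+$, and negative exactly when $c$ covers $\supp x^-$. Thus the zeros of
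$(\Phi,\Psi)$ correspond to ordered pairs of points, in disjoint faces of $K$,
with the same image under $\psi$.

Assume that (a) fails. The \emph{core} is the largest subgraph of minimum degree
at least two in the $1$-skeleton of $K$. Each of its components is a cycle or a
track. Every two-dimensional face has a vertex of degree two in the core; choose
one and call it the tip. A tip lies in no other two-dimensional face, and
$\dim K\le2$. Hence $K$ is obtained from the core minus its tips by gluing
triangles along single edges, and then adding pendant or disjoint trees.

Such a complex embeds in $\mathbb R^3$: embed the graph, add the triangles as thin
flaps, and then add the trees. If $r=k-5$, this gives a continuous odd map
$S^{k-1}\to\mathbb R^{k-1}$ without zeros, contrary to the Borsuk--Ulam theorem.

Now let $r=k-4$, and assume that (b) also fails. By Kuratowski's theorem, a
connected nonplanar graph other than $K_5$ has three pairwise disjoint edges. So
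each component of the core is planar or is a $K_5$. A $K_5$ component carries no
two-dimensional face, since (a) fails. At most two triangles are glued along any
edge, since three would give three apexes.

We can therefore draw $K$ in the plane. Draw the components of the core, minus
their tips, in disjoint discs, with one crossing in each $K_5$ and no other
crossing. Add the thin flaps, using the two sides of an edge, and then the trees.
For this map $\psi$, the map $(\Phi,\Psi):S^{k-1}\to\mathbb R^{k-1}$ has finitely
many zeros.

Let $x$ be a zero. Then $A=\supp x^+$ and $A'=\supp x^-$ are disjoint edges of a
$K_5$ component. For every $p\in P:=Q\setminus(A\cup A')$, both $A+p$ and $A'+p$
are covered. Choose additional colours $\lambda(p)$ and $\lambda'(p)$ covering
them, respectively. Call $x$ \emph{loose} if this can be done so that one of the
maps $\lambda,\lambda':P\to C$ is not surjective.

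We show that a loose zero can be removed. Fix such a choice. Let $N$ be a small
closed ball around $x$ in the sphere, containing no other zero, on which the
coordinates in $A$ are positive and those in $A'$ are negative. With $(e_c)$ the
standard basis of $\mathbb R^C$, put
\[
\Lambda(y)=\sum_{p\in P}\bigl(y_p^+e_{\lambda(p)}-y_p^-e_{\lambda'(p)}\bigr)
\qquad(y\in N).
\]
Every nonzero term of $\Lambda_c(y)$ has the sign of $\Phi_c(y)$. Hence, for each
$s\in[0,1]$, the vector $(1-s)\Phi(y)+s\Lambda(y)$ vanishes exactly when $y_p=0$
for all $p\in P$. It follows that $(\Phi,\Psi)$ and $(\Lambda,\Psi)$ are homotopic
as maps $\partial N\to\mathbb R^{k-1}\setminus\{0\}$.

Some coordinate of $\Lambda$ is never positive or never negative, so these maps
are null-homotopic. We may thus redefine $(\Phi,\Psi)$ inside $N$, and
antipodally inside $-N$, so that it has no zeros there.

By the Borsuk--Ulam theorem, some zero is not loose. Since $|P|=k-4=|C|$, every
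choice of $\lambda$ and $\lambda'$ at this zero is bijective. Changing one value of
a bijection destroys surjectivity, so both maps are unique. Given $p\in P$, choose
$p'$ with $\lambda(p)=\lambda'(p')$. Then $A+p$ meets $A'+p'$, so $p'=p$. Taking
for $p$ the fifth vertex of the $K_5$ gives (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
By Propositions~\ref{prop:topology} and~\ref{prop:triangle}, every system on $[q]$
with $q-5$ additional colours has an obstruction of girth at least $g$. So does
the system on $[4]$ with no additional colours, using the track $K_4$. Apply
Proposition~\ref{prop:transfer}(ii) in both cases.
\end{proof}

\subsection{Prescribed chromatic numbers}

To use outcome (b), we need a suitable colour $j$ outside the track. It comes from
a familiar property of intersecting families.

\begin{lemma}\label{lem:pairs}
Let $\mathcal F$ be a family of pairwise intersecting sets of size at most $b$,
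with no common element. There are at most $b^2$ pairs, involving at most $b^2+b$
elements, such that every member of $\mathcal F$ contains one of them.
\end{lemma}

\begin{proof}
Fix a member $F$, and for each $i\in F$ fix a member $F_i$ avoiding $i$. Take the
pairs $\{i,l\}$ with $i\in F$ and $l\in F_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:transfer}(i), it suffices to find an obstruction for each
system on $[q]$ with $q-4$ additional colours. We may assume that
Proposition~\ref{prop:triangle} does not apply. In particular every four-element
set is covered, and $q\ne4$.

Let $q=5$, so that there is only one additional colour. In outcome (c) of
Proposition~\ref{prop:topology}, Lemma~\ref{lem:sources}(i) and
Proposition~\ref{prop:two} apply. In outcome (b), some track has three apexes
$p_1,p_2,p_3$. They all have degree two, since (a) fails, so none lies in the
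triple of another. Hence $(\{p_1\},p_3)$ and $(\{p_2\},p_3)$ are sources, and
Proposition~\ref{prop:two} applies again.

Now let $q\ge2100$. For each family whose members have a common element, fix one
such element as its \emph{centre}. An empty family is given any centre. Let $Q$ be
the set of elements of $[q]$ that are not centres, and put $k=|Q|$. Let $r$ count
the families without a centre, and let $s$ count the elements that are centres of
at least two families. Then $(q-k)+s+r\le q-4$, that is,
\[
r+s\le k-4.
\]

A family with a centre covers no subset of $Q$. For each of the other families,
fix at most nine pairs as in Lemma~\ref{lem:pairs}. The pairs lying in $Q$ form a
graph of average degree less than $18$. By Tur\'an's theorem it has an independent
set of size greater than $k/19$, and this set is uncovered. Hence $k\le56$ and
$r+s\le52$.

For a family $\mathcal F_c$ without a centre, call a pair \emph{rich} if it lies in
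at least four triples of $\mathcal F_c$. A set of size at most three that meets all
members of $\mathcal F_c$ must meet every rich pair. So rich pairs meet all members
of $\mathcal F_c$, and therefore also one another. Add its rich pairs to each such
family, and keep only the members contained in $Q$. After adding empty families, we
obtain a system on $Q$ with $k-4$ additional colours. If a colour covered a subset
of $Q$ before, it still does.

Apply Proposition~\ref{prop:topology} to the new system. Its tracks and apexes are
also tracks and apexes of the original system. Outcome (a) has been excluded, and
outcome (c) gives an obstruction by Proposition~\ref{prop:two}. In outcome (b), let
$A_1,A_2,A_3$ be the three edges, or the singletons of the three apexes. These sets
are pairwise disjoint and uncovered in the new system. By Lemma~\ref{lem:sources},
each $(A_i,j)$ is a source for every $j\in[q]\setminus Q$.

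It remains to choose $j$. Suppose that an original family $\mathcal F_c$ without a
centre has a member $F\subseteq A_i+j$. Then $j\in F$, and $F$ contains one of the
fixed pairs of $\mathcal F_c$. If that pair contains $j$, there are at most $12$
possibilities for $j$. Otherwise the pair is $A_i$ and $F=A_i+j$. This pair is not
rich, so each of the nine pairs accounts for at most three values of $j$. Thus each
such family excludes at most $39$ values. Since
\[
k+s+39r\le56+39\cdot52<2100,
\]
some $j$ is the centre of exactly one family and is not excluded. Only that family
can cover any of the sets $A_i+j$, and Proposition~\ref{prop:three} gives an
obstruction.
\end{proof}

\section{Larger fibres}\label{sec:fibres}

In this section the first condition of~\eqref{eq:weights} is replaced by
$\sum_im_i(v)=t$, and the second is unchanged. Weighted graphs then describe the
$d$-defective colourings of $t$-clique blowups. A \emph{$t$-instance} is such a
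weighted graph with no proper colouring from its supports.

\begin{lemma}\label{lem:dichotomy}
Let $t\ge d\ge1$. If a $t$-instance exists, then $\rho(d,t)=2$. Otherwise
$\rho(d,t)=1$.
\end{lemma}

\begin{proof}
If there is no $t$-instance, then $\chi(G)\le\chi^d(G\boxtimes K_t)$ for every $G$.
The $t$-clique blowup of the Kneser graph $\KG(q,t)$ is properly $q$-colourable,
while $\chi(\KG(q,t))=q-2t+2$ for $q\ge2t$ by Lov\'asz's theorem~\cite{lovasz}.
Hence $\rho(d,t)=1$.

Now let $B$ be a $t$-instance on $b$ colours, put $M=b(4b^2+1)$, and let $q>M$.
Take a copy of $B$ on each $b$-element subset of $[q]$, and join every two vertices
with disjoint supports. The resulting graph $G$ has $\chi^d(G\boxtimes K_t)\le q$.

Suppose that $G$ has a proper colouring with at most $2q-2M$ classes. The supports
in each class pairwise intersect. If they have a common element, fix one as the
centre of the class. Let $Q$ consist of the elements of $[q]$ that are centres of at
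most one class, and put $k=|Q|$. At most $2k-2M$ classes have no centre, so $k\ge M$.

Lemma~\ref{lem:pairs} gives at most $2kb^2$ pairs for these classes. By Tur\'an's
theorem, some $b$-element subset of $Q$ contains none of the pairs. In the copy of
$B$ on this subset, every vertex belongs to a class with a centre, and the centre
lies in its support. Different classes meeting this copy have different centres. The
centres therefore colour $B$ properly from its supports, a contradiction. Thus
$\chi(G)>2q-2M$. Letting $q\to\infty$ and using~\eqref{eq:universal} gives
$\rho(d,t)=2$.
\end{proof}

The instance below follows the binary-tree pattern of known graphs without
independent transversals; see~\cite{hw}.

\begin{proof}[Proof of Theorem~\ref{thm:fibres}]
By Lemma~\ref{lem:dichotomy}, we need only construct a $t$-instance when
$t=D+\delta$ with $0\le\delta\le d/20-1$. Put
\[
a_1=a_2=\lfloor D/3\rfloor,\qquad a_3=\lfloor D/5\rfloor,\qquad a_4=\lfloor D/9\rfloor.
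\]
Each of these numbers is at least $\delta$.

Take a vertex $x_w$ for every word $w\in\{0,1\}^4$. Give it five private neighbours,
of \emph{levels} $1,1,2,3,4$. A neighbour of level $\ell$ has multiplicity $a_\ell$
in a common colour $0$, and multiplicity $t-a_\ell$ in a colour of its own. The
vertex $x_w$ may use the latter colour up to $a_\ell-\delta$ times. These five
allowances sum to
\[
3a_1+a_3+a_4-5\delta\ge D+\frac{14D}{45}-4-5\delta\ge t.
\]
So we can give $x_w$ multiplicities of total $t$ on these five colours.

For each $\ell\in[4]$ and each word $u$ of length $4-\ell$, consider the level-$\ell$
neighbours of the $x_w$ with $w$ beginning $u0$, and those with $w$ beginning $u1$.
Join these two sets completely. Their sizes are $2,2,4,8$ for $\ell=1,2,3,4$,
respectively. Since $3a_1$, $3a_2$, $5a_3$ and $9a_4$ are at most $D$, this is a
weighted graph.

Suppose that it is properly coloured from its supports. In each of the complete
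bipartite graphs just added, one side avoids colour $0$. Start with the empty word
and, for $\ell=4,3,2,1$, append the letter of such a side. We reach a vertex $x_w$
none of whose five neighbours has colour $0$. They all use their own colours, so no
colour is left for $x_w$.
\end{proof}

\section{The remaining gap}\label{sec:gap}

Theorem~\ref{thm:main} comes within three colours of~\eqref{eq:universal}. Its
threshold $2100$ is used only to find the colour $j$, and we have not tried to
optimise it. For $6\le q<2100$ our arguments give $2q-4$. With $q-3$ additional
colours, the uncovered sets may all lie in a single triple. Then there is no track,
and none of our constructions can start. This suggests the following question, which
we have not been able to answer.

\begin{question}[The additive constant]
Does every graph with $q_d(G)\ge3$ satisfy $\chi(G)\le2q_d(G)-3$?
\end{question}

For larger fibres, Haxell's theorem~\cite{haxell} gives an independent transversal
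when the parts have size at least twice the maximum degree. Hence there is no
$t$-instance for $t\ge2d$. For $d\ge20$, the least $t\ge d$ with $\rho(d,t)=1$
therefore lies in $(21d/20,\,2d]$, and we do not determine it.

\end{document}
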